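\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{\it Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\def\pp{{\bf P}}
\def\ee{{\bf E}}
\def\dd{{\rm d}}
\def\qed{\hfill\rule{6pt}{6pt}\par\medskip}
\def\NR{\mathbb{R}}
\def\NZ{\mathbb{Z}}
\def\ND{\mathbb{D}}
\def\DD{{\mathscr D}}
\begin{document}
\title{The Cole-Hopf solution solves the conservative\\
KPZ equation: a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Assing showed that the spatial derivative of the stationary Cole-Hopf
solution of the KPZ equation satisfies the conservative KPZ equation almost
surely, in the sense of space-time distributions. A short proof of this
theorem is given. It\^o's formula is applied to the logarithm of the mollified
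solution of the stochastic heat equation, and the one error term which is not
evidently small is cancelled by time reversal. All estimates reduce to
elementary bounds for a Brownian motion in the space variable, and no
Boltzmann-Gibbs principle is needed. The non-linear term converges on a single
event for all mollifiers and, as Assing conjectured, without passing to a
subsequence.
\end{abstract}

\noindent
{\large KEY WORDS}\hspace{0.4cm}
KPZ equation, stochastic Burgers equation, Cole-Hopf transform,
time reversal, generalized functions

\vspace{10pt}
\noindent
{\it Mathematics Subject Classification (2020)}:
Primary 60H15; Secondary 60K35

\section{Motivation and Summary}\label{moti}
The conservative KPZ equation, or stochastic Burgers equation, reads
\begin{equation}\label{star}
\partial_tY\,=\,\partial_u^2Y+\gamma\,\partial_u(Y^2)
+\sqrt2\,\partial_t\partial_u^2B,
\qquad t\in[0,T],\;u\in\NR,
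\end{equation}
with a Brownian sheet $B$ and a real number $\gamma\not=0$. The natural
candidate for a solution is $Y=\gamma^{-1}\partial_u\log Z$, where $Z$ solves
the stochastic heat equation. Bertini and Giacomin \cite{BG1997} obtained this
process as a scaling limit of weakly asymmetric exclusion and showed that it
preserves white noise. As white noise cannot be squared, it is a separate
problem to say in which sense $Y$ satisfies (\ref{star}), and to prove that it
does.

Assing \cite{A2013} gave the following answer. Call $J\in\DD(\NR)$ a
{\it mollifier} if $\int J=1$, and write $J_N(u)=NJ(Nu)$ for real $N\ge1$.
For $Y$ in the space $\ND=D([0,T];\DD'(\NR))$ of cadlag distribution-valued
paths and $\phi\in\DD((0,T)\times\NR)$ put
\begin{equation}\label{QN}
Q_N(J,\phi)\,=\,-\int_0^T\!\!\int_\NR
\partial_u\phi(t,u)\,(Y_t\star J_N)^2(u)\,\dd u\,\dd t.
\end{equation}
Given $J$ and a sequence $N_k\to\infty$, let ${\mathscr N}_{div}$ consist of
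the paths for which $Q_{N_k}(J,\phi)$ fails to converge for some $\phi$, and set
\begin{equation}\label{first def}
\langle\phi,\partial_u(Y^2)\rangle\,=\,
\left\{\begin{array}{ccl}
\lim_{k\to\infty}Q_{N_k}(J,\phi)&:&Y\notin{\mathscr N}_{div},\\
0&:&Y\in{\mathscr N}_{div}.
\end{array}\right.
\end{equation}
The main result of \cite{A2013}, Theorem 2.7 there, concerns the solution
started from white noise. It states that, for a suitable sequence $(N_k)$ not
depending on $\gamma$, almost every path lies outside ${\mathscr N}_{div}$,
that (\ref{first def}) is then the same for all even mollifiers, and that the
path space carries a Brownian sheet $B$ such that, almost surely,
\begin{equation}\label{weak star}
\langle\phi\,,\,\partial_tY-\partial_u^2Y-\gamma\,\partial_u(Y^2)
-\sqrt2\,\partial_t\partial_u^2B\rangle\,=\,0
\quad\mbox{for all $\phi\in\DD((0,T)\times\NR)$.}
\end{equation}

The difficulty is that the space integral in (\ref{QN}) has a variance of order
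$N$ at each fixed time. The proof in \cite{A2013} controls the time integral by
resolvent estimates for the exclusion process and then constructs $B$ by a long
martingale argument. Gon\c{c}alves and Jara \cite{GJ2014} obtain mean square
convergence from their second order Boltzmann-Gibbs principle. The proof of
that principle in \cite{GJS2017} dispenses with the spectral gap, but still
uses the Kipnis-Varadhan inequality and a multiscale analysis, after which the
martingale problem has to be passed to the limit. Gubinelli and Jara
\cite{GJ2013} estimate such time integrals in the continuum, by solving a
Poisson equation for the Ornstein-Uhlenbeck generator and adding a forward and
a backward martingale. Building on this and on Funaki and Quastel
\cite{FQ2015}, Gubinelli and Perkowski \cite{GP2018} showed that the limit does
not depend on the mollifier and that the resulting energy solutions are
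Cole-Hopf solutions. They mollify $Y$ and then exponentiate, which creates an
error term requiring another Boltzmann-Gibbs principle. The pathwise theory
begun by Hairer \cite{H2013} goes much further but is also much longer.

In this paper $Z$ is mollified first and the logarithm is taken afterwards, as
one does for Burgers equations with function-valued solutions (see
\cite{LN2017}). It\^o's formula then applies in its classical form, and the
Brownian sheet is there from the start. In place of the square one finds
\begin{equation}\label{idea}
Nf(\gamma N^{-1/2},b)\,=\,
Nf(0,b)+\gamma N^{1/2}\,\partial_\theta f(0,b)+O(1),
\end{equation}
where $f(\theta,b)$ is an explicit function and $b$ is a Brownian motion made
from $Y_t$ on a window of length $O(1/N)$ around $u$. Up to a constant, the
first term on the right is the mollified square of $Y_t$. Disjoint windows are
independent, so integration against $\partial_u\phi$ gains a factor $N^{-1/2}$.
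This disposes of the last term but leaves the middle term of order one.

The observation behind the proof is that the middle term need not be shown to
have small norm. It is odd in $Y$, the square is even, and the law of $Y$ is
invariant under $Y_t\mapsto-Y_{T-t}$. Hence (\ref{idea}) also converges with
$-\gamma$ in place of $\gamma$, and in the average of the two expansions the
middle term cancels. A reflection of Brownian increments shows that the two
limits agree.

The symmetry $Y_t\mapsto-Y_{T-t}$ is well known, see
\cite{FQ2015,GJ2013,GGP2026}, and the idea of combining the two directions of
time is taken from \cite{GJ2013}, where it is used in the manner of Lyons and
Zheng \cite{LZ1988} to eliminate the non-linear term. Its use to eliminate the
error in (\ref{idea}) appears to be new. Apart from standard facts on the
stochastic heat equation and on exclusion processes, the only result quoted is
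the theorem of \cite{BG1997}, which is also the starting point of \cite{A2013}.

The outcome, Theorem \ref{pde} below, contains Assing's theorem. It also covers
mollifiers which are not even, and it allows $N_k=k$, which was conjectured in
\cite[Remark 2.8(i)]{A2013}. As in \cite{A2013}, only the stationary solution
is treated.

\section{Notation and Results}\label{notations}
Fix $T>0$ and $\gamma\not=0$. On a probability space with measure $\pp$, let $B$
be a Brownian sheet, let $W=\partial_t\partial_uB$ be the associated space-time
white noise, and let $h_0$ be an independent two-sided standard Brownian motion.
Let $Z$ be the solution of the stochastic heat equation with
$Z_0=e^{\gamma h_0}$, so that
\begin{equation}\label{she}
Z_t(G)\,=\,Z_0(G)+\int_0^tZ_s(G'')\,\dd s
+\sqrt2\,\gamma\int_0^t\!\!\int_\NR G(v)Z_s(v)\,W(\dd s,\dd v)
\end{equation}
for $G\in\DD(\NR)$, where $Z_t(G)=\int Z_tG$. Almost surely $Z$ is jointly
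continuous and strictly positive \cite{W1986,M1991,S1994}. Put
$$h_t(u)=\gamma^{-1}\log Z_t(u),\qquad
H_t(u)=h_t(u)-h_t(0),\qquad Y_t=\partial_uh_t.$$

Let $(\eta_t)$ be the exclusion process on $\NZ$ with jump rates
$1+\sqrt\varepsilon\gamma$ to the right and $1-\sqrt\varepsilon\gamma$ to the
left, started from the Bernoulli product measure $\nu_{1/2}$, and put
$Y^\varepsilon_t=\sqrt\varepsilon\sum_x
(2\eta_{t\varepsilon^{-2}}(x)-1)\,\delta_{\varepsilon x}$.
The next result is stated in the normalisation of \cite{A2013}.

\begin{theo}\label{bigBG}
{\rm\cite[Th.\,B.1 and Prop.\,B.2]{BG1997}}
As $\varepsilon\downarrow0$, the processes $Y^\varepsilon$ converge in law in
$\ND$ to the continuous process $Y$. For every $t$, the function $H_t$ is a
two-sided standard Brownian motion.
\end{theo}

\begin{defi}\rm
The law of $Y$ on $\ND$, equipped with the $\sigma$-algebra ${\cal F}^Y_T$
generated by the evaluations $Y_t(G)$, is denoted by $\pp_\gamma$. The
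coordinate process under $\pp_\gamma$ is the {\it Cole-Hopf solution} of
(\ref{star}).
\end{defi}

The following symmetry is inherited from the exclusion process. Its standard
proof is recalled in the Appendix.

\begin{lemma}\label{reversal}
The random fields $(H_t(u))$ and $(-H_{T-t}(u))$, indexed by
$(t,u)\in[0,T]\times\NR$, have the same law.
\end{lemma}

Write $\|\cdot\|$ for the norm of $L^2(\pp)$ and $\|\cdot\|_{C^m}$ for the
largest supremum norm of the derivatives of order $0,\dots,m$. The letter $C$
stands for constants which depend only on $\gamma$, $T$ and the number $r$
bounding the supports. Define
\begin{equation}\label{Lambda}
\Lambda(\phi)\,=\,\gamma^{-1}\langle\phi\,,\,
\partial_tY-\partial_u^2Y-\sqrt2\,\partial_t\partial_u^2B\rangle .
\end{equation}
The core of the paper is the next estimate, which is proved in
Section \ref{proofs}.

\begin{prop}\label{main}
Let $K\ge0$ be a mollifier supported in $[-r,r]$, and let
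$\phi\in\DD((0,T)\times\NR)$ vanish for $|u|>r$. Then
$$\|Q_N(K,\phi)-\Lambda(\phi)\|\,\le\,
C\,\|K\|_{C^1}^2\,\|\phi\|_{C^3}\,N^{-1/2},\qquad N\ge1.$$
\end{prop}

Three soft steps lead from here to the theorem.

First, $B$ is a function of $Y$. Indeed, by Proposition \ref{main},
$\Lambda(\phi)$ is measurable with respect to the completion of $\sigma(Y)$, and
by (\ref{Lambda}) so is the Wiener integral $W(\partial_u\phi)$. The functions
$\partial_u\phi$ are dense in $L^2((0,T)\times\NR)$, because a square integrable
function orthogonal to all of them does not depend on $u$ and therefore
vanishes. Thus every $B(t,u)$ is measurable with respect to that completion. As
$C([0,T]\times\NR)$ is Polish, $B=\beta(Y)$ a.s.\ for a measurable map
$\beta:\ND\to C([0,T]\times\NR)$. For the rest of this section the probability
space is $(\ND,{\cal F}^Y_T,\pp_\gamma)$ and $B$ is the Brownian sheet $\beta$.
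Then $\Lambda$ is a distribution for every path $Y$.

Second, the estimate can be polarised. For arbitrary $J,\tilde J\in\DD(\NR)$ put
$$R_N(J,\tilde J,\phi)\,=\,
-\int_0^T\!\!\int_\NR\partial_u\phi\;(Y_t\star J_N)(Y_t\star\tilde J_N)
\,\dd u\,\dd t\;-\;\Lambda(\phi)\int J\int\tilde J .$$
For every path this is a continuous trilinear form, symmetric in $J$ and
$\tilde J$, and $R_N(J,J,\phi)=Q_N(J,\phi)-\Lambda(\phi)$ if $J$ is a
mollifier. If $J,\tilde J,\phi$ vanish for $|u|>r$ then
\begin{equation}\label{trilinear}
\|R_N(J,\tilde J,\phi)\|\,\le\,
C\,\|J\|_{C^1}\|\tilde J\|_{C^1}\|\phi\|_{C^3}\,N^{-1/2}.
\end{equation}
To see this, assume $\|J\|_{C^1}=\|\tilde J\|_{C^1}=1$. For $J=\tilde J\ge0$ the
bound follows from Proposition \ref{main} by homogeneity, and for
$J,\tilde J\ge0$ it follows by expanding $R_N(J+\tilde J,J+\tilde J,\phi)$. In
general write $J=(J+\chi)-\chi$, and likewise for $\tilde J$, where
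$0\le\chi\in\DD((-r-1,r+1))$ is a fixed function equal to one on $[-r,r]$.

Third, a Fourier expansion makes the null set independent of $J$ and $\phi$. Fix
an integer $r>\max(T,2/T)$, take $\chi$ as above, and let
$\chi_0\in\DD((0,T))$ equal one on $I_r=[1/r,T-1/r]$. Let $(e_j)_{j\ge1}$ be the
real trigonometric basis of period $2r+2$, ordered by frequency, and put
$$S^r_N\,=\sum_{i,j,l,m\ge1}(ijlm)^{-5}\,
\big|R_N(\chi e_i,\,\chi e_j,\,\chi_0e_l\otimes\chi e_m)\big|.$$
By (\ref{trilinear}), each $|R_N|$ in this sum has expectation at most
$Cij(lm)^3N^{-1/2}$. Hence $\sum_kS^r_{2^k}$ has finite expectation, and
$$\Omega_\gamma\,=\,\bigcap_r\,\{\,S^r_{2^k}\to0\mbox{ as }k\to\infty\,\}$$
has probability one. If $J$ is supported in $[-r,r]$ and $\phi$ in
$I_r\times[-r,r]$, then their Fourier series give
$$J=\sum_ja_j\,\chi e_j,\qquad
\phi=\sum_{l,m}c_{lm}\,\chi_0e_l\otimes\chi e_m,$$
with convergence in $\DD$, where $|a_j|\le Cj^{-5}\|J\|_{C^5}$ and
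$|c_{lm}|\le C(lm)^{-5}\|\phi\|_{C^{10}}$. So, for every path,
$|R_N(J,J,\phi)|\le C\|J\|_{C^5}^2\|\phi\|_{C^{10}}S^r_N$.
Now write any $N\ge1$ as $\lambda2^k$ with $1\le\lambda<2$. Then
$J_N=(J_\lambda)_{2^k}$, where $J_\lambda$ is supported in $[-r,r]$, has the
same integral as $J$ and satisfies $\|J_\lambda\|_{C^5}\le2^6\|J\|_{C^5}$.
Therefore
$$|R_N(J,J,\phi)|\,=\,|R_{2^k}(J_\lambda,J_\lambda,\phi)|
\,\le\,C\,\|J\|_{C^5}^2\,\|\phi\|_{C^{10}}\,S^r_{2^k},$$
which tends to zero on $\Omega_\gamma$. Since every pair $J,\phi$ is covered by
some $r$, the following has been established.

\begin{theo}\label{pde}
For every $\gamma\not=0$ there are a Brownian sheet $B$ on
$(\ND,{\cal F}^Y_T,\pp_\gamma)$ and a set $\Omega_\gamma\in{\cal F}^Y_T$ with
$\pp_\gamma(\Omega_\gamma)=1$ such that
$$\lim_{N\to\infty}Q_N(J,\phi)\,=\,\Lambda(\phi)$$
for all $Y\in\Omega_\gamma$, all mollifiers $J$ and all
$\phi\in\DD((0,T)\times\NR)$. Consequently, for every sequence $N_k\to\infty$,
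and in particular for $N_k=k$:
\begin{itemize}
\item[(i)] $\Omega_\gamma\subseteq{\mathscr N}_{div}^c$, and on $\Omega_\gamma$
the distribution $\partial_u(Y^2)$ defined by (\ref{first def}) does not depend
on the mollifier;
\item[(ii)] the Cole-Hopf solution satisfies (\ref{star}) in the sense of
(\ref{weak star}).
\end{itemize}
\end{theo}

\begin{rem}\rm
\begin{itemize}
\item[(i)] In \cite{A2013} the measure $\pp_\gamma$ is also regarded as a
measure on $D([0,T];{\mathscr S}'(\NR))$. Restricting $B$ and $\Omega_\gamma$
to this subspace of $\ND$ gives the theorem there.
\item[(ii)] The rate $N^{-1/2}$ in Proposition \ref{main} is that of the energy
estimate in \cite{GJ2014}, so what is new in the proposition is its proof. The
third step above is the eigenfunction expansion of \cite{A2013}, applied to the
mollifier as well as to $\phi$. It is this addition which removes the
subsequence.
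\end{itemize}
\end{rem}

\section{Proofs}\label{proofs}
This section proves Proposition \ref{main}, working again under $\pp$. Fix $K$
and $\phi$ as in the proposition and put $\psi=-\partial_u\phi$, so that
$\int\psi(t,u)\,\dd u=0$ for every $t$.

For $b\in C([-r,r])$, with supremum norm $|b|_\infty$, and $\theta\in\NR$ define
\begin{equation}\label{f}
f(\theta,b)\,=\,
\frac{\big(\int K'\,\theta^{-1}(e^{\theta b}-1)\,\dd x\big)^2
-\int K^2e^{2\theta b}\,\dd x}
{\big(\int Ke^{\theta b}\,\dd x\big)^2},
\end{equation}
where $\theta^{-1}(e^{\theta b}-1)$ means $\int_0^1be^{s\theta b}\,\dd s$. By
inspection,
\begin{equation}\label{parity}
f(\theta,-b)=f(-\theta,b),\qquad\mbox{and}\qquad
f(\theta,b(-\,\cdot))=f(\theta,b)\;\mbox{ if $K$ is even.}
\end{equation}
As $K$ is a probability density, $\int Ke^{\theta b}\ge e^{-|\theta||b|_\infty}$,
and differentiation under the integrals gives
\begin{equation}\label{derivatives}
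|f|+|\partial_\theta f|+|\partial_\theta^2f|\,\le\,
C\,\|K\|_{C^1}^2\,e^{C|b|_\infty}
\qquad\mbox{for $|\theta|\le|\gamma|$.}
\end{equation}

From now on $\theta=\gamma N^{-1/2}$ and
$$b^N_{t,u}(x)\,=\,\sqrt N\,\big(h_t(u-x/N)-h_t(u)\big),\qquad|x|\le r.$$
By Theorem \ref{bigBG}, $b^N_{t,u}$ is a two-sided standard Brownian motion on
$[-r,r]$. In particular, its supremum norm has all exponential moments, and
these do not depend on $N,t,u$. Define
$$A^\pm_N(\phi)\,=\,N\int_0^T\!\!\int_\NR
\psi(t,u)\,f(\pm\theta,b^N_{t,u})\,\dd u\,\dd t.$$
Since $(Y_t\star K_N)(u)=\sqrt N\int K'b^N_{t,u}\,\dd x$, and since $\psi$
annihilates the constant $\int K^2$, one has
\begin{equation}\label{Q by f}
Q_N(K,\phi)\,=\,N\int_0^T\!\!\int_\NR
\psi(t,u)\,f(0,b^N_{t,u})\,\dd u\,\dd t.
\end{equation}
Finally, let $\Phi$ be a functional which is square integrable under the law of
the Brownian motion $b$. Then, for every $t$,
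\begin{equation}\label{gain}
\Big\|\int_\NR\psi(t,u)\,\Phi(b^N_{t,u})\,\dd u\Big\|
\,\le\,C\,\|\phi\|_{C^1}\,\|\Phi(b)\|\,N^{-1/2}.
\end{equation}
Indeed, the integral is centred because $\int\psi(t,u)\,\dd u=0$, and $b^N_{t,u}$
and $b^N_{t,u'}$ are independent if $|u-u'|>2r/N$. So only a set of pairs
$(u,u')$ of area at most $8r^2/N$ contributes to the variance.

\begin{lemma}\label{forward}
$\|A_N^+(\phi)-\Lambda(\phi)\|\le C\,\|\phi\|_{C^3}\,N^{-1/2}$.
\end{lemma}
{\bf Proof.} Put
$$Z^N_t=Z_t\star K_N,\qquad h^N=\gamma^{-1}\log Z^N,\qquad
\rho_t(u,v)=\frac{K_N(u-v)Z_t(v)}{Z^N_t(u)}.$$
By (\ref{she}), $Z^N_t(u)$ is a positive continuous semimartingale for fixed
$u$, and It\^o's formula gives
\begin{equation}\label{ito}
\dd h^N_t(u)\,=\,\Big[\partial_u^2h^N_t
+\gamma\Big((\partial_uh^N_t)^2-\int\rho_t(u,v)^2\,\dd v\Big)\Big]\dd t
+\sqrt2\int\rho_t(u,v)\,W(\dd t,\dd v).
\end{equation}
Substitute $v=u-x/N$ and abbreviate $b=b^N_{t,u}$. Then
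$Z_t(v)=Z_t(u)e^{\theta b(x)}$, so
$$h^N_t(u)-h_t(u)=\frac1\gamma\log\int Ke^{\theta b},\qquad
\partial_uh^N_t(u)=\frac{\sqrt N}{\theta}\,
\frac{\int K'e^{\theta b}}{\int Ke^{\theta b}},\qquad
\rho_t(u,v)=\frac{NK(x)e^{\theta b(x)}}{\int Ke^{\theta b}}.$$
As $\int K'=0$, the factor multiplying $\gamma$ in (\ref{ito}) is exactly
$Nf(\theta,b)$. The same formulas show that
\begin{equation}\label{two bounds}
\begin{array}{rcl}
|h^N_t(u)-h_t(u)|&\le&N^{-1/2}\,|b|_\infty,\\[4pt]
|\rho_t(u,v)-K_N(u-v)|&\le&K_N(u-v)\,\big(e^{2|\theta||b|_\infty}-1\big).
\end{array}
\end{equation}
Now integrate (\ref{ito}) against $\psi$ and integrate by parts. The second
bound in (\ref{two bounds}) justifies the stochastic Fubini theorem
\cite[Th.\,2.6]{W1986}. With $\psi^N(t,v)=\int\psi(t,u)\rho_t(u,v)\,\dd u$, the
result is
$$\gamma A_N^+(\phi)\,=\,
-\iint(\partial_t\psi+\partial_u^2\psi)\,h^N\,\dd u\,\dd t
-\sqrt2\iint\psi^N\,W(\dd t,\dd v).$$
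By (\ref{Lambda}), $\gamma\Lambda(\phi)$ is the same expression with $h$ and
$\psi$ in place of $h^N$ and $\psi^N$. Minkowski's inequality and
(\ref{two bounds}) give $\|h^N_t(u)-h_t(u)\|\le CN^{-1/2}$ and
$$\|\psi^N(t,v)-\psi(t,v)\|\,\le\,
C\,\|\psi\|_{C^0}\,N^{-1/2}+r\,\|\psi\|_{C^1}\,N^{-1}.$$
Both $\psi^N$ and $\psi$ vanish for $|v|>2r$, so It\^o's isometry completes the
proof.\qed

\begin{lemma}\label{reflection}
If $K$ is even then $A_N^+(\phi)-A_N^-(\phi)\to0$ weakly in $L^2(\pp)$ as
$N\to\infty$.
\end{lemma}
{\bf Proof.} The difference equals $\int_0^TX_N(t)\,\dd t$, where
$$X_N(t)=\int_\NR\psi(t,u)\,g_N(b^N_{t,u})\,\dd u,\qquad
g_N(b)=N\big(f(\theta,b)-f(-\theta,b)\big).$$
By (\ref{derivatives}), $\|g_N(b)\|=O(N^{1/2})$, so by (\ref{gain}) the norms
$\|X_N(t)\|$ are bounded in $N$ and $t$. By dominated convergence it suffices to
show that $X_N(t)\to0$ weakly for fixed $t$. As $X_N(t)$ is bounded in $L^2(\pp)$
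and $\sigma(H_t)$-measurable, it is enough to test against bounded functions
$\Psi$ of the increments of $h_t$ between finitely many points $u_1,\dots,u_n$.

Suppose that the window $[u-r/N,u+r/N]$ contains none of these points. Reverse
the order of the increments of $h_t$ in the window, that is, replace $h_t(v)$
there by
$$h_t(u-r/N)+h_t(u+r/N)-h_t(2u-v),$$
and leave $h_t$ unchanged elsewhere. This operation preserves the law of the
Brownian increments and does not affect $\Psi$. It turns $b^N_{t,u}$ into
$-b^N_{t,u}(-\,\cdot)$, so by (\ref{parity}) it changes the sign of
$g_N(b^N_{t,u})$. Hence $\ee[\Psi\,g_N(b^N_{t,u})]=0$. The remaining $u$ form a
set of measure at most $2rn/N$, and therefore
$\ee[\Psi X_N(t)]=O(N^{-1/2})$.\qed

\noindent
{\bf Proof of Proposition \ref{main}.}
Let $\bar A^\pm_M$ be the functionals belonging to some even mollifier
$\bar K\ge0$ supported in $[-r,r]$. By Lemmas \ref{forward} and
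\ref{reflection}, $\bar A_M^-(\phi)\to\Lambda(\phi)$ weakly as $M\to\infty$.

Put $\phi^*(t,u)=\phi(T-t,u)$. Replacing $H_t$ by $-H_{T-t}$ turns $b^N_{t,u}$
into $-b^N_{T-t,u}$. By (\ref{parity}), it thus turns $A_N^+(\phi^*)$ into
$A_N^-(\phi)$ and $\bar A_M^+(\phi^*)$ into $\bar A_M^-(\phi)$. Weak lower
semicontinuity of the norm, Lemma \ref{reversal} and Lemma \ref{forward} now give
\begin{eqnarray*}
\|A_N^-(\phi)-\Lambda(\phi)\|
&\le&\liminf_{M\to\infty}\,\|A_N^-(\phi)-\bar A_M^-(\phi)\|\\
&=&\liminf_{M\to\infty}\,\|A_N^+(\phi^*)-\bar A_M^+(\phi^*)\|\\
&=&\|A_N^+(\phi^*)-\Lambda(\phi^*)\|
\;\le\;C\,\|\phi\|_{C^3}\,N^{-1/2}.
\end{eqnarray*}
So both $A_N^+(\phi)$ and $A_N^-(\phi)$ lie within $C\|\phi\|_{C^3}N^{-1/2}$ of
$\Lambda(\phi)$.

It remains to compare their average with $Q_N(K,\phi)$. Since
$N\theta^2=\gamma^2$, Taylor's formula and (\ref{derivatives}) yield
$$N\,\big|f(\theta,b)+f(-\theta,b)-2f(0,b)\big|
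\,\le\,C\,\|K\|_{C^1}^2\,e^{C|b|_\infty}.$$
Hence, by (\ref{Q by f}) and (\ref{gain}),
$$\|A_N^+(\phi)+A_N^-(\phi)-2Q_N(K,\phi)\|
\,\le\,C\,\|K\|_{C^1}^2\,\|\phi\|_{C^1}\,N^{-1/2}.$$
The proposition follows, because $\|K\|_{C^1}\ge1/(2r)$.\qed

\section{Appendix}
{\bf Proof of Lemma \ref{reversal}.}
Let $L_{p,q}$ be the generator of the exclusion process with jump rates $p$ to
the right and $q$ to the left. Each of the following two operations turns the
stationary process with rates $(p,q)$ and marginal $\nu_{1/2}$ into the one with
rates $(q,p)$.

The first is the exchange $\eta\mapsto1-\eta$ of particles and holes, which
preserves $\nu_{1/2}$ and reverses the direction of every jump. The second is
time reversal. Indeed, $\nu_{1/2}$ is invariant under the exchange of two
neighbouring coordinates, so for local functions $F,G$ and large $n$,
$$\int\big(G\,L_{p,q}F-F\,L_{q,p}G\big)\,\dd\nu_{1/2}
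\,=\,(q-p)\sum_{x=-n}^{n-1}\int\big(\eta(x)-\eta(x+1)\big)FG\,\dd\nu_{1/2}.$$
The sum telescopes to $\int(\eta(-n)-\eta(n))FG\,\dd\nu_{1/2}=0$. As local
functions form a core for both generators \cite[Ch.\,I.3]{L1985}, the two
semigroups are adjoint in $L^2(\nu_{1/2})$.

Applying both operations shows that $(-Y^\varepsilon_{T-t})$ and
$(Y^\varepsilon_t)$ have the same finite-dimensional distributions. The limit in
Theorem \ref{bigBG} has continuous paths, so these distributions converge, and
the same is true of $(-Y_{T-t})$ and $(Y_t)$. Finally, by continuity of $h$,
$H_t(u)=\lim_nY_t(G_n)$, where $G_n\in\DD(\NR)$ is determined by
$G_n'=J_n-J_n(\cdot-u)$ for a fixed mollifier $J$. This transfers the identity
in law to $H$.\qed

\begin{thebibliography}{99}
\bibitem{A2013} S.~Assing: A rigorous equation for the Cole-Hopf solution of the
conservative KPZ equation. {\it Stoch. Partial Differ. Equ. Anal. Comput.}
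{\bf 1} (2013), 365--388. Statement numbers refer to arXiv:1109.2886.

\bibitem{BG1997} L.~Bertini, G.~Giacomin: Stochastic Burgers and KPZ equations
from particle systems. {\it Comm. Math. Phys.} {\bf 183} (1997), 571--607.

\bibitem{FQ2015} T.~Funaki, J.~Quastel: KPZ equation, its renormalization and
invariant measures. {\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 3}
(2015), 159--220.

\bibitem{GJ2014} P.~Gon\c{c}alves, M.~Jara: Nonlinear fluctuations of weakly
asymmetric interacting particle systems. {\it Arch. Ration. Mech. Anal.}
{\bf 212} (2014), 597--644.

\bibitem{GJS2017} P.~Gon\c{c}alves, M.~Jara, M.~Simon: Second order
Boltzmann-Gibbs principle for polynomial functions and applications.
{\it J. Stat. Phys.} {\bf 166} (2017), 90--113.

\bibitem{GGP2026} L.~Gr\"afner, M.~Gubinelli, N.~Perkowski: The infinitesimal
generator of the KPZ fixed point. arXiv:2612.39570 (2026).

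\bibitem{GJ2013} M.~Gubinelli, M.~Jara: Regularization by noise and stochastic
Burgers equations. {\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 1}
(2013), 325--350.

\bibitem{GP2018} M.~Gubinelli, N.~Perkowski: Energy solutions of KPZ are unique.
{\it J. Amer. Math. Soc.} {\bf 31} (2018), 427--471.

\bibitem{H2013} M.~Hairer: Solving the KPZ equation. {\it Ann. of Math.}
{\bf 178} (2013), 559--664.

\bibitem{LN2017} P.~Lewis, D.~Nualart: Stochastic Burgers' equation on the real
line: regularity and moment estimates. arXiv:1709.06966 (2017).

\bibitem{L1985} T.~M.~Liggett: {\it Interacting Particle Systems}. Springer,
1985.

\bibitem{LZ1988} T.~J.~Lyons, W.~Zheng: A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. {\it Ast\'erisque}
{\bf 157--158} (1988), 249--271.

\bibitem{M1991} C.~Mueller: On the support of solutions to the heat equation
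with noise. {\it Stochastics Stochastics Rep.} {\bf 37} (1991), 225--245.

\bibitem{S1994} T.~Shiga: Two contrasting properties of solutions for
one-dimensional stochastic partial differential equations.
{\it Canad. J. Math.} {\bf 46} (1994), 415--437.

\bibitem{W1986} J.~B.~Walsh: An introduction to stochastic partial differential
equations. In: {\it \'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV},
Lecture Notes in Math. {\bf 1180}, Springer, 1986, 265--439.
\end{thebibliography}
\end{document}
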